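\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\win}{\omega_{\mathrm{in}}}
\newcommand{\wout}{\omega_{\mathrm{out}}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\blp}{BLP}
\DeclareMathOperator{\aip}{AIP}
\DeclareMathOperator{\pvcsp}{PVCSP}

\begin{document}

\title{A short analysis of the combined basic LP and affine IP\\ relaxation for promise VCSPs}
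\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viola and \v{Z}ivn\'y [TALG'21] proved that the combined basic linear programming and affine integer programming relaxation solves every promise valued CSP that has a finite strict domain and suitable block-symmetric fractional polymorphisms. We give a self-contained proof of about one page. It bounds the cost of each block separately and builds no auxiliary structure or fractional homomorphism. It also shows that the condition on the input weights of the polymorphisms can be dropped from the theorem, and that the objective function of the integer program can be dropped from the algorithm.
\end{abstract}

\section{Introduction}

\paragraph{Promise valued constraint satisfaction}
A valued constraint satisfaction problem (VCSP) asks whether a given sum of cost functions can be made at most a given threshold. In a promise VCSP (PVCSP), each cost function has a strict and a weak interpretation, possibly on different domains. One must accept if the threshold can be met in the strict interpretation, and reject if it cannot be met even in the weak one. Costs in $\{0,+\infty\}$ give the non-valued promise CSPs.

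\paragraph{Convex relaxations}
The basic linear programming (BLP) relaxation solves a finite-domain VCSP exactly when there are symmetric fractional polymorphisms of all arities~\cite{TZ12,KTZ15}. For promise CSPs, Brakensiek and Guruswami~\cite{BG20} combined it with the affine integer programming (AIP) relaxation. Their algorithm works whenever there are polymorphisms that are symmetric within arbitrarily large blocks, and with Wrochna and \v{Z}ivn\'y they proved the converse~\cite{BGWZ20}. Viola and \v{Z}ivn\'y~\cite{VZ21} carried the algorithm and the sufficient condition over to PVCSPs whose weak domain may be infinite. Barto and Butti~\cite{BB22} later streamlined the analysis of BLP alone for finite-domain PVCSPs. For the combined relaxation in the valued setting, we know of no proof other than that of~\cite{VZ21}.

\paragraph{The existing proof}
That proof passes through a third valued structure, whose elements are pairs of multisets. First, the input weights of the polymorphism are made uniform, under the assumption that each block has weight proportional to its size~\cite[Lemma~6]{VZ21}.\footnote{Statements of~\cite{VZ21} are numbered as in its arXiv version.} Second, the polymorphism is converted into a fractional homomorphism from the multiset structure to the weak structure~\cite[Lemma~9]{VZ21}. Third, the solutions of the two relaxations are converted into a cheap assignment in the multiset structure. Fourth, this assignment is transported along the fractional homomorphism~\cite[Proposition~2]{VZ21}. The running time bound appeals to an oracle reduction from optimisation to feasibility for the integer program.

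\subsection{Contributions}

We give a direct proof of the main theorem of~\cite{VZ21}, for the same algorithm and under a formally weaker hypothesis (Theorem~\ref{thm:main}). The proof is organised around one polytope, the set $P_u$ of BLP solutions whose cost is at most the threshold~$u$. It rests on three observations.
\begin{itemize}
\item If the algorithm accepts, then $P_u$ contains a point with common denominator $n$ for every large $n$. Each block of a polymorphism can thus be filled from a point that meets the threshold \emph{on its own}. It then does not matter how the blocks are weighted, and one application of the polymorphism inequality to each term gives a solution (Lemma~\ref{lem:round}). This replaces the four steps above.
\item The two cases in the definition of the algorithm say the same thing: take a point of maximal support in $P_u$ (Lemma~\ref{lem:support}). Completeness is then immediate.
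\item If the integer program is feasible at all, then it meets the threshold. So no integer optimisation is needed.
\end{itemize}
The second theorem of~\cite{VZ21}, in which both domains may be infinite, follows in a few more lines (Theorem~\ref{thm:sampling}).

\paragraph{Ideas taken from earlier work}
Like the proof in~\cite{VZ21}, ours has the skeleton of the non-valued argument of~\cite{BG20,BGWZ20}. From there we take the combination~\eqref{eq:mix} of a linear and an affine solution, the matrix whose rows list tuples with prescribed multiplicities, and the averaging of LP optima to obtain a maximal support. Applying a fractional polymorphism directly to BLP marginals is done, for a single block, by Kolmogorov, Thapper, and \v{Z}ivn\'y~\cite[Section~4]{KTZ15}. Our random ordering of rows is a form of the averaging over permutations in~\cite[Lemma~6]{VZ21}, and the extension to more than two blocks, with proportional weights, is sketched in~\cite[Remark~12]{VZ21}. What is new here is the treatment of costs, which is what separates the valued theorem from the non-valued one.

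\section{Preliminaries}

We write $[m]$ for $\{1,\ldots,m\}$ and $\supp(x)$ for the set of non-zero coordinates of a vector or distribution $x$. All probability distributions are concentrated on countable sets. For a random variable $X$ with values in $\Q\cup\{+\infty\}$ and a real number $b$, the inequality $\E[X]\le b$ includes the assertion that the positive part of $X$ has finite expectation. Finitely many such inequalities can be added, and $\E[X]\le b$ implies that $X\le b$ for some outcome of positive probability.

\subsection{Promise VCSPs}

A \emph{valued structure} $\Delta$ with domain $D$ interprets each symbol $f$ of a signature, of arity $\ar(f)\ge 1$, as a function $f^\Delta\colon D^{\ar(f)}\to\Q\cup\{+\infty\}$. The set of tuples on which $f^\Delta$ is finite is $\dom(f^\Delta)$. An \emph{instance} $I=(V,\phi,u)$ consists of a finite set $V$ of variables, a finite formal sum $\phi=\sum_{j\in J}f_j(v^j)$ with $v^j\in V^{\ar(f_j)}$, and a threshold $u\in\Q$. A \emph{solution of $I$ in $\Delta$} is a map $s\colon V\to D$ with
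\[\phi^\Delta(s):=\sum_{j\in J}f_j^\Delta(s(v^j))\le u.\]
Here and below, maps act on tuples component-wise.

Let $\Gamma$ be a valued structure with the same signature and domain $C$. A \emph{fractional homomorphism} from $\Delta$ to $\Gamma$ is a distribution $\chi$ on maps $h\colon D\to C$ such that
\begin{equation}\label{eq:hom}
\E_{h\sim\chi}\big[f^\Gamma(h(t))\big]\le f^\Delta(t)\qquad\text{for all $f$ and all $t\in\dom(f^\Delta)$.}
\end{equation}
If one exists, $(\Delta,\Gamma)$ is a \emph{promise valued template}. An algorithm \emph{solves} $\pvcsp(\Delta,\Gamma)$ if it accepts every instance with a solution in $\Delta$ (completeness), and every instance it accepts has a solution in $\Gamma$ (soundness).

\subsection{Block-Symmetric Promise Fractional Polymorphisms}

An $m$-ary \emph{promise fractional polymorphism} $\omega$ of $(\Delta,\Gamma)$ consists of a distribution $\win$ on $[m]$ (the \emph{input weights}) and a distribution $\wout$ on maps $g\colon D^m\to C$ such that
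\begin{equation}\label{eq:pol}
\E_{g\sim\wout}\big[f^\Gamma(g(t^1,\ldots,t^m))\big]\le\sum_{i=1}^m\win(i)\,f^\Delta(t^i)
\end{equation}
for all $f$ and all $t^1,\ldots,t^m\in\dom(f^\Delta)$. Thus $g$ is applied to each column of the matrix with rows $t^1,\ldots,t^m$. We call $\omega$ \emph{block-symmetric} if $[m]$ is partitioned into \emph{blocks} so that every $g\in\supp(\wout)$ is invariant under permuting its arguments within blocks.

The definition in~\cite{VZ21} also demands that all input weights be positive and that $\win(B)=|B|/m$ for each block $B$. We impose neither requirement.

\subsection{The Linear and Affine Relaxations}

Fix $\Delta$ and $I$. We consider rational vectors $x=(\lambda,\mu)$ with a coordinate $\lambda_j(t)$ for each $j\in J$ and $t\in\dom(f_j^\Delta)$, and a coordinate $\mu_v(a)$ for each $v\in V$ and $a\in D$. If $D$ is infinite, which happens only in Section~\ref{sec:sampling}, we require $\supp(x)$ to be finite. Both relaxations use the equations
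\begin{equation}\label{eq:marg}
\sum_{a\in D}\mu_v(a)=1,\qquad\qquad\sum_{t\,:\,t_k=a}\lambda_j(t)=\mu_{v^j_k}(a)
\end{equation}
for all $v\in V$, $j\in J$, $k\in[\ar(f_j)]$, and $a\in D$, together with the \emph{cost}
\[c(x):=\sum_{j\in J}\sum_t\lambda_j(t)f_j^\Delta(t).\]
Let $P=P(I,\Delta)$ be the set of non-negative solutions of~\eqref{eq:marg}. At a point of $P$, every $\mu_v$ and every $\lambda_j$ is a probability distribution. The BLP relaxation minimises $c$ over $P$, and its value is $\blp(I,\Delta)$. The AIP relaxation minimises $c$ over the integer solutions of~\eqref{eq:marg}, negative entries being allowed. We set
\[P_u=P_u(I,\Delta):=\{x\in P\mid c(x)\le u\}.\]

A point of a set $Q$ of vectors has \emph{maximal support in $Q$} if its support contains the support of every point of $Q$. We use three textbook facts~\cite{Schrijver86}. Linear programs can be solved in polynomial time. So can systems of linear equations over the integers~\cite{KB79}. Finally, the relative interior of a non-empty polytope of the form $\{x\ge0\mid Ax=b\}$ is non-empty and consists of its points of maximal support.

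\section{The Combined BLP and AIP Relaxation for PVCSPs}

We first recall the algorithm of Viola and \v{Z}ivn\'y.

\begin{definition}[{\cite[Definition~7]{VZ21}}]\label{def:star}
Let $\Delta$ have a finite domain and let $\blp(I,\Delta)\le u$. Choose $x^\star$ to be a relative interior point of $P$ of cost at most $u$ if there is one, and a relative interior point of the face of optimal BLP solutions otherwise. The \emph{refined} program $\aip^\star(I,\Delta)$ minimises $c(z)$ over the integer solutions $z$ of~\eqref{eq:marg} with $\supp(z)\subseteq\supp(x^\star)$. We write $\aip^\star(I,\Delta)\le u$ if some such $z$ has $c(z)\le u$.
\end{definition}

\begin{algorithm}[ht]
\SetAlgoNoLine
\KwIn{an instance $I=(V,\phi,u)$}
\lIf{$\blp(I,\Delta)\nleq u$}{reject}
choose $x^\star$ according to Definition~\ref{def:star}\;
\leIf{$\aip^\star(I,\Delta)\le u$}{accept}{reject}
\caption{The combined relaxation of~\cite{VZ21}}
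\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $(\Delta,\Gamma)$ be a promise valued template in which the domain of $\Delta$ is finite and the domain of $\Gamma$ is arbitrary. Suppose that, for every $L\in\N$, the template has a block-symmetric promise fractional polymorphism whose blocks all have size at least $L$. Then Algorithm~\ref{alg} solves $\pvcsp(\Delta,\Gamma)$ in polynomial time.
\end{theorem}

The main theorem of~\cite[Theorem~8]{VZ21} is the case of two blocks of sizes $L+1$ and $L$, with weights proportional to these sizes. Time is measured in the size of $I$ together with the tables of the functions $f_j^\Delta$. For a fixed template with a finite signature, each table has constant size.

The proof uses two lemmas. The first describes $x^\star$ without a case distinction.

\begin{lemma}\label{lem:support}
The points $x^\star$ allowed by Definition~\ref{def:star} are exactly the points of maximal support in $P_u$.
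\end{lemma}

\begin{proof}
If $P_u$ meets the relative interior of $P$, then a point of $P_u$ has maximal support in $P_u$ exactly when it has maximal support in $P$, as required. Otherwise no point of $P$ has cost less than $u$, since moving it slightly towards a relative interior point of $P$ would give a relative interior point of cost less than $u$. Hence $P_u=\{x\in P\mid c(x)=u\}$ is the optimal face, and its relative interior consists of its points of maximal support.
\end{proof}

The second lemma does the rounding. It holds for domains of any size.

\begin{lemma}\label{lem:round}
Let $\omega$ be a block-symmetric promise fractional polymorphism of $(\Delta,\Gamma)$. Suppose that for each block $B$ there is a point $x^B\in P_u(I,\Delta)$ such that $|B|\,x^B$ is integral. Then $I$ has a solution in $\Gamma$.
\end{lemma}

\begin{proof}
Let $m$ be the arity of $\omega$ and write $x^B=(\lambda^B,\mu^B)$. For each variable $v$, fix a word $w_v\in D^m$ in which each label $a$ occupies exactly $|B|\,\mu^B_v(a)$ positions of each block $B$. Every $g\in\supp(\wout)$ defines an assignment $s_g\colon V\to C$ by $s_g(v):=g(w_v)$.

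Consider a term $f_j(v^j)$. Form a matrix with rows $t^1,\ldots,t^m$ by listing, in the rows of each block $B$, each tuple $t$ exactly $|B|\,\lambda^B_j(t)$ times, in uniformly random order. By~\eqref{eq:marg}, the $k$-th column equals $w_{v^j_k}$ up to a permutation within blocks. So $g(t^1,\ldots,t^m)=s_g(v^j)$ whatever the order, and~\eqref{eq:pol} reads
\[\E_{g\sim\wout}\big[f_j^\Gamma(s_g(v^j))\big]\le\sum_{i=1}^m\win(i)\,f_j^\Delta(t^i).\]
The left-hand side does not depend on the order. On the right, a row $t^i$ with $i\in B$ has distribution $\lambda^B_j$. Averaging over the order and summing over $j$ therefore gives
\begin{equation}\label{eq:round}
\E_{g\sim\wout}\big[\phi^\Gamma(s_g)\big]\le\sum_B\win(B)\,c(x^B)\le u.
\end{equation}
Hence some $s_g$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Completeness.} Let $s$ be a solution in $\Delta$. Setting all $\mu_v(s(v))$ and $\lambda_j(s(v^j))$ to $1$, and the other coordinates to $0$, gives an integer point of $P_u$. By Lemma~\ref{lem:support}, its support lies in $\supp(x^\star)$. This point witnesses both tests of the algorithm.

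\smallskip
\emph{Soundness.} Suppose that the algorithm accepts. We claim that
\begin{equation}\label{eq:claim}
\text{for all sufficiently large $n$, there is $x_n\in P_u$ such that $n\,x_n$ is integral.}
\end{equation}
Let $z$ witness $\aip^\star(I,\Delta)\le u$, let $\ell\ge1$ be an integer such that $\ell x^\star$ is integral, and put
\begin{equation}\label{eq:mix}
x_n:=\frac{(n-r)\,x^\star+r\,z}{n},\qquad\text{where } r:=n\bmod\ell.
\end{equation}
Then $n\,x_n$ is integral. As a convex combination of $x^\star$ and $z$, the vector $x_n$ satisfies~\eqref{eq:marg} and has cost at most $u$. It vanishes outside $\supp(x^\star)$ and tends to $x^\star$ as $n\to\infty$, so it is non-negative for large $n$. This proves~\eqref{eq:claim}. Now take a polymorphism whose blocks are all sufficiently large, and apply Lemma~\ref{lem:round} with $x^B:=x_{|B|}$.

\smallskip
\emph{Running time.} The first test is a linear program. To find $x^\star$, maximise each coordinate over $P_u$ and average the optimal points; Lemma~\ref{lem:support} allows this choice. For the second test, it suffices to decide whether~\eqref{eq:marg} has any integer solution $z$ with $\supp(z)\subseteq\supp(x^\star)$, which is a system of linear equations over the integers. Indeed, if such a $z$ has $c(z)>u$, then $\ell x^\star-(\ell-1)z$, with $\ell$ as above, is another one, and its cost is at most $\ell u-(\ell-1)u=u$.
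\end{proof}

\begin{remark}
By Lemma~\ref{lem:support} and the last paragraph of the proof, Algorithm~\ref{alg} accepts exactly when $P_u$ is non-empty and~\eqref{eq:marg} has an integer solution that uses only coordinates that are positive somewhere on $P_u$. It is thus the non-valued algorithm of~\cite{BG20,BGWZ20} with the single inequality $c(x)\le u$ added to the linear program.
\end{remark}

\begin{remark}
The proof in~\cite{VZ21} bounds only the mean of the block costs weighted by block size, and so it needs $\win(B)=|B|/m$. In~\eqref{eq:round}, every $c(x^B)$ is at most $u$, so any weights will do. We do not claim that the weaker hypothesis is satisfied by more templates.
\end{remark}

\section{The Combined Relaxation with Sampling for PVCSPs}\label{sec:sampling}

Sampling, in the sense of Bodirsky, Mamino, and Viola~\cite{BMV}, allows the strict domain to be infinite as well.

\begin{definition}
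Let $\Gamma_1$ be a valued structure with a finite signature. An \emph{efficient sampling algorithm} for $\Gamma_1$ computes from $d\in\N$, in time polynomial in $d$, the tables of a finite-domain valued structure $\Delta$ with two properties. First, $\Delta$ has a fractional homomorphism to $\Gamma_1$. Second, an instance with at most $d$ variables has a solution in $\Delta$ if and only if it has one in $\Gamma_1$.
\end{definition}

The next statement contains~\cite[Theorem~16]{VZ21}. Since Lemma~\ref{lem:round} applies to infinite domains, its proof does not have to construct polymorphisms for the sample.

\begin{theorem}\label{thm:sampling}
Let $(\Gamma_1,\Gamma_2)$ be a promise valued template with a finite signature, where $\Gamma_1$ has an efficient sampling algorithm. Suppose that, for every $L\in\N$, the template has a block-symmetric promise fractional polymorphism whose blocks all have size at least $L$. Then $\pvcsp(\Gamma_1,\Gamma_2)$ can be solved in polynomial time.
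\end{theorem}

\begin{proof}
Given $I=(V,\phi,u)$, compute the sample $\Delta$ for $d=|V|$ and run Algorithm~\ref{alg} on $I$ and $\Delta$. The arguments above for the running time, for completeness, and for~\eqref{eq:claim} use no polymorphisms. So this takes polynomial time, and it accepts if $I$ has a solution in $\Gamma_1$, since $I$ then has one in $\Delta$.

Suppose that it accepts. Take $x_n\in P_u(I,\Delta)$ as in~\eqref{eq:claim}, and let $\chi$ be a fractional homomorphism from $\Delta$ to $\Gamma_1$. For $h\in\supp(\chi)$, form $h(x_n)$ by replacing each distribution $\lambda_j$ and $\mu_v$ in $x_n$ with its image under $h$. Taking images commutes with taking marginals, and $h$ preserves finiteness of costs by~\eqref{eq:hom}. Hence $h(x_n)\in P(I,\Gamma_1)$, and $n\,h(x_n)$ is integral. By~\eqref{eq:hom} again, the expected cost of $h(x_n)$ in $\Gamma_1$ is at most $c(x_n)\le u$, so $h(x_n)\in P_u(I,\Gamma_1)$ for some $h$. This holds for every sufficiently large $n$, so Lemma~\ref{lem:round}, applied to $(\Gamma_1,\Gamma_2)$ and a polymorphism with sufficiently large blocks, gives a solution in $\Gamma_2$.
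\end{proof}

\end{document}
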